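\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Mod}{\operatorname{Mod}}
\numberwithin{equation}{section}

\begin{document}

\title{Xiao's genus-two fibrations and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short determination of the vanishing cycles of Xiao's genus-two fibrations in degrees $3$, $4$ and $5$, which were first computed by Szab\'o. A general fiber is a union of three flat cylinders, and the sizes of the cylinders divide the base into $2$, $4$ or $7$ annuli. The vanishing cycles on the edge of an annulus can be written down directly, and all but at most one of the passages we make between annuli are steps of the Euclidean algorithm. The resulting factorizations, of types $(4,3)$, $(6,7)$ and $(12,19)$, are given by formulas in the standard Dehn twists. No computer is used.
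\end{abstract}
\maketitle

\section{Introduction}

The genus-two curves with a primitive degree-$d$ map to a fixed elliptic curve $E$ are the smooth fibers of a fibration $S(E,d)\to X(d)$ constructed by Xiao~\cite{Xiao}. For $d=3,4,5$ this is a Lefschetz fibration over the sphere. Szab\'o~\cite{Sz} recently described it as a branched cover of $\PP^1\times E$ and found its vanishing cycles. He tiles the base by $16$, $48$ or $160$ triangles and carries a picture of the fiber across them one side at a time, by computer when $d=5$.

In degree three there is also Akhmedov's calculation from a plane model~\cite{Akh}, and Huang~\cite{Huang} has matched the monodromy with the factorization of Baykur and Korkmaz~\cite{BK}. In degree four, Akhmedov and Sakall\i~\cite{AS} obtain the local monodromies from a double cover, but not a marked factorization.

Our purpose is to reach the monodromy with much less calculation. As in~\cite{Sz}, we move the two branch values of the cover. We record the cover, however, by its flat structure, using known tools. The three-cylinder coordinates are those of Eskin, Masur and Schmoll~\cite{EMS}, and the splitting into slit tori is used systematically by McMullen~\cite{McM}. The induced flat structure on $X(d)$ was studied by Schmoll~\cite{Sch} and Duryev~\cite{Dur}. In particular, our annuli are Duryev's horizontal cylinders, and their stacking is what he calls, for prime $d$, the pagoda structure. What we add is the transport of curves through this decomposition. The flat geometry that we need is proved below.

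\subsection{Xiao's fibrations}
Let $E=\CC/\Lambda$ be any elliptic curve, with $\Lambda=\ZZ+\ZZ\tau$ and $\operatorname{Im}\tau>0$. By a \emph{cover} we mean a degree-$d$ holomorphic map $h\colon C\to E$ from a smooth genus-two curve which is primitive, that is, surjective on $H_1$. Covers are considered up to isomorphism of $C$ and translation of $E$. Write $f\colon X\to B$ for Xiao's fibration and $B^\circ$ for its set of regular values. We quote two facts, which are also the starting point of~\cite{Sz}.

\begin{enumerate}
\item[(X1)] For $d=3,4,5$ we have $B\cong\PP^1$, and $f$ is a holomorphic Lefschetz fibration with $n=7,13,31$ singular fibers. Each has one node, and its normalization consists of one or two elliptic curves \cite[Lemma~3.11, Theorem~3.16, p.~52]{Xiao}.
\item[(X2)] Over $B^\circ$, $f$ is the universal family of covers \cite[Theorem~3.10 and its corollaries]{Xiao}, \cite{Kani}. Thus there is a morphism $g\colon f^{-1}(B^\circ)\to E$ whose restrictions $h_t$ to the fibers run once through all covers, and every holomorphic family of covers has a holomorphic classifying map to $B^\circ$. The $h_t$ satisfy $h_t\circ\iota=-h_t$, where $\iota$ is the hyperelliptic involution.
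\end{enumerate}

A rational map from a smooth surface to an elliptic curve is a morphism, so $g$ extends to $X$. Let $q\colon E\to T=E/\{\pm1\}$ be the quotient, and call the four points of $q(E[2])$ the \emph{corners} of $T$. The branch values of $h_t$ form a pair $\pm p_t$, and we put $G(t)=q(p_t)$.

\subsection{The curves}
Let $\Sigma$ be a closed oriented surface of genus two, with standard chain $c_1,\dots,c_5$. We denote the right-handed twist about $\delta$ by $t_\delta$, abbreviate $t_{c_i}$ to $t_i$, and compose from right to left. Let $\sigma$ be the boundary of a neighborhood of $c_3\cup c_4$, and put
\[
 \nu=t_1^2(c_2),\qquad R=t_4t_3t_5^{-1}t_4^{-1},\qquad K=t_1t_2t_3 .
\]
We use the following lists of curves. Juxtaposition means concatenation, and a mapping class acts on a list term by term.
\begin{align*}
 S_m&=\bigl(\sigma,\ t_5\sigma,\ \dots,\ t_5^{m-1}\sigma\bigr),\\
 N_{a,b}&=\bigl(\nu,\ \phi\nu,\ \dots,\ \phi^{a+b-1}\nu\bigr),\qquad \phi=t_1^bt_3^a,\\
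 W_0&=(c_3),\qquad W_b=R(W_{b-1})\,S_b\quad(b\ge1).
\end{align*}

\subsection{Results}

\begin{theoremA}
For $d=3,4,5$, the map $\Pi=(f,g)\colon X\to\PP^1\times E$ is a $d$-fold branched covering with branch curve $\Delta=\{(t,e):G(t)=q(e)\}$, and $G$ has degree $4,12,40$. The singularities of $\Delta$ are $0,4,24$ nodes and $3,9,27$ cusps. The critical values of $f$ are the $7,13,31$ points $t$ at which $\Delta$ is simply tangent to $\{t\}\times E$.
\end{theoremA}

\begin{theoremB}
Take the distinguished system of vanishing paths of Section~\ref{sec:cycles}, in clockwise order. The reference fiber can be identified with $\Sigma$ so that the list $(\delta_1,\dots,\delta_n)$ of vanishing cycles of Xiao's fibration is
\[
\begin{array}{ll}
 N_{1,2}\,W_2 & \text{for } d=3,\\[2pt]
 N_{1,3}\,W_3\ K(W_1) & \text{for } d=4,\\[2pt]
 N_{1,4}\,W_4\ K\bigl(N_{2,3}\ RK^2(W_2)\ S_6\bigr)\qquad & \text{for } d=5.
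\end{array}
\]
These lists contain $4,6,12$ nonseparating and $3,7,19$ separating curves, and the monodromy factorization is $t_{\delta_1}\cdots t_{\delta_n}=1$ in $\Mod(\Sigma)$.
\end{theoremB}

These are Theorems A and B of~\cite{Sz}, except that we choose other vanishing paths and give the curves by formulas. The cycles along one distinguished system determine those along any other by Hurwitz moves, so the two versions of Theorem~B describe the same monodromy in different bases. We do not work out the particular moves that turn our lists into the figures of~\cite{Sz}. No result of that paper is used.

\section{Coverings of the torus and their cylinders}

Give each cover the flat structure defined by $h^*dz$. Its \emph{zeros} are the ramification points of $h$. The \emph{vector} of a path is the integral of $h^*dz$ along it. A \emph{segment} is a straight path between zeros with no zero in its interior. The \emph{height} of $x+y\tau$, for $x,y\in\RR$, is $y$, and \emph{vertical} means parallel to $\tau$.

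\subsection{Collisions}
The following local description is known; compare \cite{Kani,Dur,Sz}.

\begin{lemma}\label{lem:local}
The map $\Pi$ is finite, and $G$ extends to a holomorphic map $B\to T$ which is unramified away from the corners. The points over the corners are the critical values of $f$, the covers with two zeros over one branch value, and the covers with a double zero. There $G$ has local degree $1$, $2$ and $3$, respectively.
\end{lemma}

\begin{proof}
Suppose $g$ is constant on a component of a singular fiber. Then there is a second component, which is an unramified $d$-fold cover of $E$, and the nearby fibers cannot be primitive. Hence $\Pi$ is finite, and $g$ is unramified on the normalization of each singular fiber. Near a node we can therefore write $f=xy$ and $g=p_0+x+y+\cdots$. The branch values on the fiber $xy=t$ are $p_0\pm2\sqrt t+O(t)$. They are opposite, so $p_0\in E[2]$, and $G\sim4t$ in the coordinate $(e-p_0)^2$ on $T$.

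Near a simple or double zero of a smooth fiber, a suitable fiber coordinate $z$ gives
\[
 g=p(t)+z^2\qquad\text{or}\qquad g=p_0+z^3-3\epsilon(t)z,\quad p_0\in E[2].
\]
Conversely, gluing these models into the given cover near its zeros produces a family with parameter $p$ or $\epsilon$. Its classifying map is a right inverse of $p(t)$ or $\epsilon(t)$, so that function is a local coordinate on $B$. Finally, $G=q(p)$ in the first case and $G=4\epsilon^3$ in the second.
\end{proof}

\begin{lemma}\label{lem:pinch}
Suppose an essential simple closed curve $\delta$, transported along a path $[0,1)\to B^\circ$, has representatives whose flat length tends to zero. Then the path tends to a critical value, and $\delta$ is its vanishing cycle.
\end{lemma}

\begin{proof}
Since $\Pi$ is finite, the diameters of the representatives in $X$ tend to zero. An essential curve of small diameter in a fiber must lie near a node. There the fiber is an annulus $xy=t$, whose core is the vanishing cycle.
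\end{proof}

\subsection{Three cylinders}
Suppose that the two branch values have different heights in $\RR/\ZZ$. Then each zero lies on a horizontal figure eight. A neighborhood of it is a pair of pants, with two boundary circles on one side and a single circle, of their total length, on the other. The rest of $C$ consists of three horizontal cylinders. None of them runs from a figure eight back to the same one, since the lengths on its two sides differ.

The cores $\alpha,\beta,\gamma$ of the cylinders therefore have integer lengths $a$, $b$ and $w=a+b$. Going upward, the $\gamma$-cylinder splits at a zero $z_+$ into the other two, and these merge again at the zero $z_-$. We will often use the following rule: \emph{the right-handed twist about a core adds the length of that core to the vector of a segment crossing its cylinder upward.}

On each boundary circle of the $\gamma$-cylinder the zero appears twice. It cuts the circle into an interval of length $a$ next to the $\alpha$-cylinder and one of length $b$ next to the $\beta$-cylinder. Join the left end of the lower $a$-interval to that of the upper one by a segment, with vector $u$, and join the right ends by the parallel segment (Figure~\ref{fig}). The two segments form a separating curve, the \emph{slit curve}. It exhibits $C$ as two tori
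\[
 \CC/(\ZZ a+\ZZ\lambda),\qquad \CC/(\ZZ b+\ZZ\mu),\qquad \lambda,\mu\in\Lambda,
\]
slit along $[0,u]$ and glued crosswise. Here $\lambda-u$ and $\mu-u$ are the vectors of segments from $z_+$ up to $z_-$ across the $\alpha$- and $\beta$-cylinders. Once $\alpha$ and $\beta$ are labelled, the cover determines, and is determined by,
\begin{equation}\label{eq:invariants}
 a,\quad b,\quad u\bmod w,\quad \lambda-u\bmod a,\quad \mu-u\bmod b .
\end{equation}
Let $r,s$ be the heights of $\lambda,\mu$, and call $(a,b;r,s)$ the \emph{type} of the cover. The height of $u$ can be any number in $(0,\min(r,s))$. The degree is $ar+bs$. Primitivity means that $a,b,\lambda,\mu$ generate $\Lambda$, and so it forces $\gcd(r,s)=1$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
 \draw (-.3,0)--(5.3,0); \draw (-.3,1.4)--(5.3,1.4);
 \draw[dashed] (0,0)--(2.4,1.4); \draw[dashed] (1.5,0)--(3.9,1.4);
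 \draw[very thick] (1.5,0)--(2.4,1.4); \draw[very thick] (5,0)--(3.9,1.4);
 \fill (0,0) circle (.05) node[below] {$0$};
 \fill (1.5,0) circle (.05) node[below] {$a$};
 \fill (5,0) circle (.05) node[below] {$w$};
 \fill (2.4,1.4) circle (.05) node[above] {$u$};
 \fill (3.9,1.4) circle (.05) node[above] {$u+a$};
\end{tikzpicture}
\caption{The $\gamma$-cylinder, unrolled, with $z_-$ below and $z_+$ above. The slit curve is dashed. The thick segments form the curve $\eta$ of Lemma~\ref{lem:lower}.}
\label{fig}
\end{figure}

\subsection{The annuli of the base}\label{subsec:annuli}
Solving $ar+bs=d$ with $\gcd(r,s)=1$ gives the following types, up to interchanging $\alpha$ and $\beta$.
\begin{equation}\label{eq:types}
\begin{array}{c|llll}
 d=3&(1,2;1,1)&(1,1;2,1)\\ \hline
 d=4&(1,3;1,1)&(1,2;2,1)&(1,1;3,1)\\
    &(2,2;1,1)\\ \hline
 d=5&(1,4;1,1)&(1,3;2,1)&(1,2;3,1)&(1,1;4,1)\\
    &(2,3;1,1)&(1,2;1,2)&(1,1;3,2)
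\end{array}
\end{equation}
Adding the same multiple of $w$ to $u,\lambda,\mu$ does not change~\eqref{eq:invariants}. If $\gcd(a,b)=1$, the Chinese remainder theorem thus lets us take $(\lambda,\mu)=(r\tau,s\tau)$, and then $u$ is determined modulo $abw$. For the remaining type $(2,2;1,1)$, primitivity says that $\lambda-\mu$ is odd. Exactly one labelling then allows $(\lambda,\mu)=(\tau,\tau+1)$, and $u$ is determined modulo $w=4$. Put $m=ab$ in the first case and $m=1$ in the second.

By (X2), the covers of each type form an embedded open annulus in $B^\circ$. It is the quotient of the strip
\[
 0<\operatorname{height}(u)<\min(r,s)
\]
by $u\mapsto u+mw$, and $u$ is a holomorphic coordinate on it. Annuli of different types are disjoint. The branch values differ by $u$, so on the strip
\begin{equation}\label{eq:G}
 G=q(p_0+u/2)\qquad\text{for some }p_0\in E[2].
\end{equation}
The fibers over a strip are identified with each other up to isotopy. A \emph{marking} of the strip is an orientation-preserving identification of them with $\Sigma$ for which $(\alpha,\beta,\gamma)=(c_1,c_3,c_5)$.

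\section{The cylinder move and the edges of an annulus}

Recall that $t_x^{-1}(y)=t_y(x)$ for curves $x,y$ meeting once. This gives
\begin{equation}\label{eq:RK}
\begin{gathered}
 R(c_1)=c_1,\qquad R(c_3)=t_4t_3^2t_4(c_5)=(t_3t_4)^3(c_5),\qquad R(c_5)=c_3,\\
 K(c_1)=c_2,\qquad K(c_2)=c_3,\qquad K(c_3)=t_1t_3^{-1}(c_2),\qquad K(c_5)=c_5 .
\end{gathered}
\end{equation}
The chain relation~\cite{FM} reads $K^4=t_5^2$. In particular $K^2$ interchanges $c_1$ and $c_3$.

\subsection{The cylinder move}
Follow a vertical line to a point $u\notin\Lambda$ on the edge of a strip. One or two cylinders flatten to height zero, but $G$ stays away from the corners. By Lemma~\ref{lem:local} the line continues in $B^\circ$, and it passes into an annulus again. The cylinders that did not flatten persist. The new ones are recognized as follows.

\begin{lemma}\label{lem:move}
Suppose that at the moment of crossing a curve $\eta$ consists of two horizontal segments from one zero to the other, with vectors of opposite signs. If $\eta$ is not isotopic to a core before the crossing, then it is isotopic to a core just afterwards, and both of its segments cross the cylinder of that core.
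\end{lemma}

\begin{proof}
The four horizontal rays at a zero point alternately left and right. The curve $\eta$ uses one of each kind, so these two bound a flat half-disk, which lies above or below $\eta$. If the half-disks at the two zeros were on the same side, $\eta$ could be pushed to a closed horizontal leaf, and it would already have been a core. So there is a half-disk above $\eta$ at one zero $z$, and one below $\eta$ at the other zero $z'$.

The height of $z'$ relative to $z$, measured along either segment, changes sign at the crossing. When it is small and positive, the horizontal leaf at half this height follows $\eta$. It passes over $z$ and under $z'$, crosses both segments, and closes up. By hypothesis this happens after the crossing.
\end{proof}

\subsection{The lower edge}

\begin{lemma}\label{lem:lower}
Take a marked strip of type $(a,b;r,s)$ with $a\le b$. After adding a multiple of $w$ to the coordinate $u$, the following hold.
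\begin{enumerate}
\item[(i)] For $k\in\ZZ$, the vertical line descending to $u=-kw$ has vanishing cycle $t_5^k\sigma$.
\item[(ii)] If $a=b$, the vertical line descending to $u=a$ has vanishing cycle $R(c_3)$.
\item[(iii)] If $a<b$, the vertical line through $u=a+\frac12$ enters the annulus of type $(a,b-a;r+s,s)$ through its upper edge. The new cores are $R(c_1,c_3,c_5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $\Sigma$ along $c_1$ and $c_3$ leaves a four-holed sphere. Write $H_x$ for its right-handed half-twist about an essential curve $x$, so that $H_x^2=t_x$ on curves. The curves with intersection number two with $x$ form one $H_x$-orbit, and each such curve $y$ satisfies $H_x^{-1}(y)=H_y(x)$. These are the familiar facts about curves meeting once on a torus, carried to the sphere by the elliptic involution~\cite[Section~2.2]{FM}. The half-twist $H_\sigma$ is induced by $(t_3t_4)^3$, so
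\[
 \eta:=H_{c_5}^{-1}(\sigma)=H_\sigma(c_5)=R(c_3).
\]
The curves meeting $c_5$ twice are thus the separating curves $t_5^k\sigma$ and the nonseparating curves $t_5^k\eta$. The slit curve is one of the former. Twisting it about $\gamma$ adds $w$ to $u$, so we may assume that it is $\sigma$.

Both segments of $t_5^k\sigma$ now have vector $u+kw$, and Lemma~\ref{lem:pinch} gives (i). The inverse half-twist moves the upper end of each segment of $\sigma$ to the next copy of $z_+$ on its left. Hence $\eta$ consists of segments with vectors $u-a$ and $u-b$, as in Figure~\ref{fig}. This gives (ii).

If $a<b$ and $u=a+\frac12$, the copies of the zeros on the flattened cylinder are in the order $0<a<u<u+a<w$. So $\eta$ becomes the union of the horizontal segments $[a,u]$ and $[u+a,w]$, with vectors of opposite signs and total length $b-a$. It meets $\gamma$ essentially, so by Lemma~\ref{lem:move} it becomes a core. The new cores are $(c_1,\eta,c_3)=R(c_1,c_3,c_5)$, of lengths $a,b-a,b$. At the crossing their cylinders have heights $r,0,s$. This is the upper edge of the annulus of type $(a,b-a;r+s,s)$.
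\end{proof}

\subsection{The upper edge}
Consider a strip of type $(a,b;1,1)$ with $\gcd(a,b)=1$. Call a marking \emph{adapted} if $\nu$ consists of two segments which cross the $\alpha$- and $\beta$-cylinders upward with the same vector $v$.

Adapted markings exist. Since $\lambda=\mu=\tau$, there is a curve of this form with $v=\tau-u$. It is the middle curve of a chain with ends $\alpha$ and $\beta$, and the complement of this chain is an annulus with core $\gamma$. By the change of coordinates principle~\cite{FM}, we can identify the chain with $(c_1,\nu,c_3)$, and then $\gamma=c_5$.

For any adapted marking, $u+v$ is a constant in $\Lambda$. So $v$ is real on the upper edge and decreases from left to right.

\begin{lemma}\label{lem:upper}
For an adapted marking the following hold.
\begin{enumerate}
\item[(i)] For $k\in\ZZ$, the vertical line rising to $v=-kab$ has vanishing cycle $(t_1^bt_3^a)^k\nu$.
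\item[(ii)] If $(a,b)=(1,d-1)$ and $d=4,5$, the vertical line through $v=\frac32$ enters the annulus of type $(2,d-2;1,1)$ through its upper edge. The new cores are $K(c_1,c_3,c_5)$.
\item[(iii)] If $d=5$ in \textup{(ii)}, the transported identification followed by $K^{-1}$ is an adapted marking of the new strip. In its coordinate $v'$ the line enters at $v'=\frac52$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $t_1^it_3^j\nu$ consists of segments with vectors $v+ia$ and $v+jb$. Taking $(i,j)=(kb,ka)$ gives (i), by Lemma~\ref{lem:pinch}.

For (ii), \eqref{eq:RK} shows that $K(c_1)=t_1^{-2}\nu$ and $K(c_3)=t_1^{-1}t_3^{-1}\nu$. At $v=\frac32$ the segments of these two curves have vectors
\[
 \bigl(-\tfrac12,\ \tfrac32\bigr)\qquad\text{and}\qquad\bigl(\tfrac12,\ \tfrac32-b\bigr).
\]
Each segment is shorter than the circumference of its flattened cylinder, so no zero falls into its interior. Both curves cross $\alpha$ once, so by Lemma~\ref{lem:move} both become cores. Their lengths are $2$ and $d-2$. The third core is still $c_5$, and at the crossing its cylinder has height $1$. This proves (ii).

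For (iii), represent $c_3$ by the two segments in the old $\beta$-cylinder with vectors $v$ and $v-4$. The first belongs to $K(c_1)=c_2$ and the second to $K(c_3)$, so after the crossing they cross the cylinders of these two cores. Read upward, their vectors are now $-v$ and $4-v$. Since $c_2$ has length $2$, both segments of $K(\nu)=t_2^2(c_3)$ have vector $v'=4-v$.
\end{proof}

\section{The vanishing cycles}\label{sec:cycles}

\subsection{The paths}
We build a tree in $B$ with one vertex in each annulus. Each vertex is joined, by arcs which are vertical near their far ends, to the points on the edges of its strip that are specified below. On each edge these points lie in an interval shorter than the period $mw$, so the arcs can be chosen disjoint in the annulus.

Different leaves of the tree are different critical values. Indeed, only one vertical ray of $T$ ends at a given corner, and $G$ is a local homeomorphism at a critical value. By~\eqref{eq:G}, two disjoint vertical arcs therefore cannot end at the same critical value. Similarly, only one vertical line passes through a point where the tree changes annuli. So the tree is embedded.

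We will find $7,13,31$ leaves, and by (X1) these are all the critical values. The paths from the root to the leaves, pushed slightly apart, then form a distinguished system. We list the leaves clockwise. In a strip this means from left to right along the upper edge, and then from right to left along the lower edge.

\subsection{Descending from an annulus}\label{subsec:descent}
In a marked strip with $a\le b$, use the point of Lemma~\ref{lem:lower}(ii) or (iii), followed by $u=0,-w,\dots,-(m-1)w$. If $a<b$, repeat this in the annulus just entered, interchanging $\alpha$ and $\beta$ if necessary. This runs the Euclidean algorithm on $(a,b)$, along a row of~\eqref{eq:types}. By Lemma~\ref{lem:lower}, the vanishing cycles found on the way are as follows.
\begin{itemize}
\item For $(a,b)=(1,1)$ or $(2,2)$ we have $m=1$, and the list is $(R(c_3),\sigma)=W_1$.
\item For $(a,b)=(1,b)$ the list is $R(W_{b-1})\,S_b=W_b$, by induction on $b$.
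\item For $(a,b)=(2,3)$ the next annulus has cores $R(c_3,c_1,c_5)=RK^2(c_1,c_3,c_5)$, of lengths $1,2,3$. The list is $RK^2(W_2)\,S_6$.
\end{itemize}

In every degree, place the root in the annulus of type $(1,d-1;1,1)$ and choose an adapted marking. Join the root to the points $v=-k(d-1)$, $0\le k<d$, of the upper edge, and also descend from it. By Lemma~\ref{lem:upper}(i), this part of the tree gives $N_{1,d-1}\,W_{d-1}$.

\subsection{Degree three}
The list $N_{1,2}\,W_2$ already has seven terms:
\[
 \nu,\quad t_1^2t_3\nu,\quad t_1^4t_3^2\nu,\quad R^2c_3,\quad R\sigma,\quad \sigma,\quad t_5\sigma .
\]

\subsection{Degree four}
Add a branch from the root through $v=\frac32$. It lies to the left of the other upper arcs, so it comes last in the clockwise order. By Lemma~\ref{lem:upper}(ii) it reaches the annulus of type $(2,2;1,1)$ with cores $K(c_1,c_3,c_5)$. Descending from there gives $K(W_1)$. The tree has $4+7+2=13$ leaves.

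\subsection{Degree five}
The same branch now reaches the annulus of type $(2,3;1,1)$, at $v'=\frac52$. Join the vertex there to the points $v'=0,-6,\dots,-24$, which lie to the right of the entrance, and also descend from it. By Lemma~\ref{lem:upper}(i) and (iii), this gives $K\bigl(N_{2,3}\ RK^2(W_2)\ S_6\bigr)$. The tree has $5+11+5+4+6=31$ leaves.

\section{The relations}

\subsection{Proof of Theorem B}
We have found the stated lists along a distinguished system in clockwise order. The corresponding positive loops, traversed from the last to the first, compose to a null-homotopic loop in $B^\circ$. Hence $t_{\delta_1}\cdots t_{\delta_n}=1$. The list $N_{a,b}$ consists of $a+b$ nonseparating curves and $S_m$ of $m$ separating curves, while $W_b$ has one nonseparating and $b(b+1)/2$ separating curves. This gives the types $(4,3)$, $(6,7)$ and $(12,19)$. \qed

\subsection{A check by hand}
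Although the proof does not need it, the three relations are easy to verify algebraically. Write $[L]$ for the product of the twists in a list $L$, and put
\[
 M_{a,b}=(t_1^bt_3^a)^{a+b}\,t_5^{-ab},\qquad \psi_{a,b}=t_\nu t_1^bt_3^a .
\]
Telescoping gives $[S_m]=(t_\sigma t_5)^mt_5^{-m}$ and $[N_{a,b}]M_{a,b}=\psi_{a,b}^{a+b}\,t_5^{-ab}$. The lantern relation $t_{R(c_3)}t_\sigma t_5=t_1^2t_3^2$ gives
\[
 RM_{a,b-a}R^{-1}\,[S_{ab}]=M_{a,b}.
\]
Starting from $M_{1,0}=t_3$, we obtain $[W_b]=M_{1,b}$ and $[RK^2(W_2)\,S_6]=M_{2,3}$. With $t_0=Kt_3K^{-1}$, the three products of Theorem~B become
\[
 \psi_{1,2}^3\,t_5^{-2},\qquad
 \psi_{1,3}^4\,(t_2t_0)^2\,t_5^{-4},\qquad
 \psi_{1,4}^5\,(K\psi_{2,3}K^{-1})^5\,t_5^{-10}.
\]
Conjugation by $K$ permutes $t_0,t_1,t_2,t_3$ cyclically. So $K$ is the product of any three consecutive ones, and $(t_iK)^3=K^4=t_5^2$ for $0\le i\le3$. Moreover $\psi_{1,b}=t_1t_2^{b-2}K$ and $\psi_{2,3}=t_1Kt_1t_3$. Therefore
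\begin{align*}
 \psi_{1,2}^3&=(t_1K)^3=t_5^2,\\
 t_2t_0\,\psi_{1,3}^2&=t_2K^2t_1t_2K=t_2t_3t_0K^3=t_5^2,\\
 K\psi_{2,3}K^{-1}\,\psi_{1,4}&=t_2Kt_2\,(t_0t_1t_2)\,t_2K=(t_2K)^3=t_5^2 .
\end{align*}
Since $t_5$ commutes with $t_1,t_2,t_3$, all three products are trivial.

\section{The complex surface}

It remains to prove Theorem~A. By Lemma~\ref{lem:local}, $\Pi$ is finite of degree $d$. It is not ramified along any component of a fiber, so its branch curve is the closure $\Delta$ of the set of points $(t,\pm p_t)$. Away from the corners, $\Delta$ is smooth and transverse to the curves $\{t\}\times E$. Over a corner, at a point where $G$ has local degree $j$, it has the local equation $y^2=t^j$. This is a simple tangency, a node or a cusp for $j=1,2,3$, and $j=1$ occurs exactly at the critical values.

Give $E$ area $1$, so that $T$ has area $\frac12$. In the coordinate $u$ an annulus has area $mw\min(r,s)$. Summing over~\eqref{eq:types} gives
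\[
 6+2=8,\qquad 12+6+2+4=24,\qquad 20+12+6+2+30+6+4=80 .
\]
The annuli fill $B$ up to the preimage of two arcs of $T$, and by~\eqref{eq:G} the map $G$ divides areas by $4$. So $\deg G=4,12,40$.

Let $k_2$ and $k_3$ be the numbers of nodes and cusps. Counting preimages of the four corners, and applying the Riemann--Hurwitz formula, we get
\[
 n+2k_2+3k_3=4\deg G,\qquad k_2+2k_3=2\deg G-2 .
\]
Hence $k_3=n-4=3,9,27$ and $k_2=0,4,24$. \qed

\end{document}
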